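\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcounter{parno}[section]
\renewcommand{\theparno}{\thesection.\arabic{parno}}
\newcommand{\p}{\medskip\refstepcounter{parno}\noindent\textbf{\theparno}\ }

\newcommand{\TE}{\mathcal{T}_{+}(E)}
\newcommand{\HE}{H^{\infty}(E)}
\newcommand{\FE}{\mathcal{F}(E)}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Vac}{\mathcal{V}_{ac}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\clspan}{\overline{\operatorname{span}}}

\begin{document}

\title{Absolute Continuity for Hardy Algebras:\\
A Short Proof of the Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
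\maketitle

\begin{abstract}
Let $E$ be a $W^{*}$-correspondence. Muhly and Solel determined which
completely contractive representations of the tensor algebra $\TE$ have
ultra-weakly continuous, completely contractive extensions to the Hardy
algebra $\HE$. We give a short proof of their theorem and of their
description of the absolutely continuous subspace. The Riesz decomposition of
one projection lifts absolutely continuous vectors to Fock space with almost
no increase in norm, and the extension is read off from this lifting. No
reduction to isometric representations is made, and we use no Wold
decomposition, commutant lifting or Fourier series.
\end{abstract}

\section{Introduction}

Let $T$ be a contraction on a Hilbert space $H$, and let $S$ be the unilateral
shift of infinite multiplicity. If $C$ is a bounded operator with $TC=CS$,
then there is only one reasonable way for a function
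$f\in H^{\infty}(\mathbb{T})$ to act on the range of $C$, namely
\begin{equation}\label{eq:classical}
f(T)C\zeta=Cf(S)\zeta .
\end{equation}
To obtain the Sz.-Nagy--Foia\c{s} functional calculus \cite{SzNF} from this
formula, one has to know that every vector $x\in H$ has the form $C\zeta$. To
obtain the bound $\|f(T)\|\le\|f\|_{\infty}$ as well, it is enough to know
that $C$ can be taken contractive, with $\|\zeta\|$ as close to $\|x\|$ as we
please. We shall see that a single brief argument derives both facts from
absolute continuity, and that it works just as well when the disc algebra and
$H^{\infty}(\mathbb{T})$ are replaced by the tensor algebra $\TE$ and the
Hardy algebra $\HE$ of a $W^{*}$-correspondence.

In that setting, a vector $x$ in the space of a completely contractive
representation $\rho$ of $\TE$ is called absolutely continuous if
$\langle\rho(\cdot)x,x\rangle$ has an ultra-weakly continuous extension to
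$\HE$. The main theorem of Muhly and Solel's paper \cite[Theorem 4.11]{MS}
may be summarized as follows.
\begin{quote}
\emph{The representation $\rho$ has an ultra-weakly continuous, completely
contractive extension to $\HE$ precisely when all vectors are absolutely
continuous. It is equivalent that the ranges of the pure superharmonic
operators span the space, and also that the minimal isometric dilation of
$\rho$ have such an extension.}
\end{quote}
Behind it lies their description of the set of absolutely continuous vectors
of an arbitrary $\rho$ \cite[Theorem 4.7]{MS}. We prove both theorems in full.

The proof in \cite{MS}, which is the only one we know for general $E$, builds
on the work of Davidson, Katsoulis and Pitts \cite{DKP} and of Davidson, Li
and Pitts \cite{DLP} on row isometries. It treats isometric representations
first. The Wold decomposition of \cite{MSWold} is used to put each absolutely
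continuous vector in the range of an intertwiner. An extension on the closure
of each such range is imported from \cite[Lemma 7.12]{MSHardy}, and these
extensions are assembled by means of Ces\`{a}ro sums. General representations
are then reached through the matrix form of the isometric dilation and the
commutant lifting theorem of \cite{MS98}.

We keep the opening move of that argument. If
$\langle\rho(\cdot)x,x\rangle=\langle\lambda(\cdot)\xi,\eta\rangle$, where
$\lambda$ is an induced representation, then $x\oplus(-\eta)$ is orthogonal to
the invariant subspace of $\rho\oplus\lambda$ generated by $x\oplus\xi$, and
$\xi$ may be made small at the expense of $\eta$. This device is from
\cite[Theorem 1.6]{DKP}; it recurs in \cite{DLP}, in
\cite[Proposition 3.5]{MS} and, for graphs, in \cite[Lemma 7.4]{DDL}. We then
make two changes. First, instead of decomposing the invariant subspace, we
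decompose its \emph{projection} into a harmonic and a pure superharmonic part.
The parts need not be projections, but that does no harm, and $\rho$ no longer
has to be isometric. Second, we treat finitely many vectors at once and keep
track of norms. Formula \eqref{eq:classical} then defines the extension on all
absolutely continuous vectors simultaneously and shows that it is completely
contractive.

Section \ref{sec:prelim} fixes notation and lists the standard facts we take
for granted. Section \ref{sec:super} contains two known, elementary lemmas,
with their proofs. The lifting argument and the theorems are in Section
\ref{sec:ac}. No result of \cite{MS} is assumed.

\section{Background and Preliminaries}\label{sec:prelim}

Our hypotheses are those of \cite{MS}. The constructions recalled in the
following paragraphs may be found in \cite{MS98} and
\cite[Section 2]{MSHardy}.

\p Let $M$ be a $W^{*}$-algebra with separable predual. Let $E$ be a countably
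generated $W^{*}$-correspondence over $M$, that is, a self-dual right Hilbert
$M$-module with a unital normal left action of $M$. Hilbert spaces are
separable, and their inner products are linear in the first variable. On the
Fock space $\FE=M\oplus E\oplus E^{\otimes2}\oplus\cdots$ we have the left
action $\varphi_{\infty}$ of $M$ and the creation operators
$T_{\theta}:\gamma\mapsto\theta\otimes\gamma$, $\theta\in E$. The norm-closed
algebra they generate is $\TE$, and its ultra-weak closure in the
$W^{*}$-algebra $\mathcal{L}(\FE)$ is $\HE$. We call a functional on $\TE$
\emph{normal} if it has an ultra-weakly continuous extension to $\HE$. The
extension is unique. As on any dual space, a norm limit of ultra-weakly
continuous functionals on $\HE$ is ultra-weakly continuous.

\p By a \emph{representation} of $\TE$ we mean a unital, completely
contractive homomorphism $\rho:\TE\to B(H)$ such that
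$\sigma:=\rho\circ\varphi_{\infty}$ is normal. One puts
$T(\theta):=\rho(T_{\theta})$ and writes $\rho=T\times\sigma$. The formula
\[
\widetilde{T}_{n}(\theta_{1}\otimes\cdots\otimes\theta_{n}\otimes h)
=T(\theta_{1})\cdots T(\theta_{n})h
\]
defines a contraction $\widetilde{T}_{n}:E^{\otimes n}\otimes_{\sigma}H\to H$.
Here $\widetilde{T}_{0}=I_{H}$, and we write $\widetilde{T}$ for
$\widetilde{T}_{1}$. The map
$\Phi_{\rho}(X):=\widetilde{T}(I_{E}\otimes X)\widetilde{T}^{*}$, denoted
$\Phi_{T}$ in \cite{MS}, is a normal, completely positive contraction of
$\sigma(M)'$ into itself, and
\begin{equation}\label{eq:powers}
\Phi_{\rho}^{n}(X)=\widetilde{T}_{n}(I_{E^{\otimes n}}\otimes X)
\widetilde{T}_{n}^{*}.
\end{equation}
If $\rho'=T'\times\sigma'$ is another representation, $\cI(\rho',\rho)$ is the
space of bounded operators $C$ with $C\rho'(a)=\rho(a)C$ for all $a\in\TE$.
Such a $C$ satisfies $C\widetilde{T'}=\widetilde{T}(I_{E}\otimes C)$, and
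therefore
\begin{equation}\label{eq:transfer}
\Phi_{\rho}(CXC^{*})=C\Phi_{\rho'}(X)C^{*},\qquad X\in\sigma'(M)'.
\end{equation}

\p Fix an infinite ampliation $\pi:M\to B(K_{0})$ of a faithful normal
representation of $M$. Put
\[
F:=\FE\otimes_{\pi}K_{0}=\bigoplus_{n\ge0}E^{\otimes n}\otimes_{\pi}K_{0},
\qquad\lambda(a):=a\otimes I_{K_{0}} .
\]
Then $\lambda$ is a faithful normal $*$-representation of $\mathcal{L}(\FE)$.
Like $\pi$, it is unitarily equivalent to each of its finite or countable
multiples. Its restriction to $\TE$, also denoted $\lambda$, is the universal
induced representation $S_{0}\times\sigma_{0}$ of \cite{MS}. We need three
facts about $\lambda$ and $\pi$.
\begin{enumerate}
\item[(a)] $\Phi_{\lambda}^{n}(I)$ decreases strongly to $0$. Indeed, by
\eqref{eq:powers} it is the projection onto
$\bigoplus_{k\ge n}E^{\otimes k}\otimes_{\pi}K_{0}$.
\item[(b)] The normal functionals on $\TE$ are those of the form
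$\langle\lambda(\cdot)\xi,\eta\rangle$ with $\xi,\eta\in F$. Indeed, by the
Hahn--Banach theorem they are the restrictions of the normal functionals on
$\mathcal{L}(\FE)$, and in a faithful normal representation of infinite
multiplicity these are the vector functionals.
\item[(c)] If $\sigma$ is a normal representation of $M$ on $H$, there is an
isometry $v:H\to K_{0}$ with $v\sigma(\cdot)=\pi(\cdot)v$. Indeed, $\sigma$ is
a countable sum of cyclic representations, and each normal state of $M$ is a
vector state for $\pi$.
\end{enumerate}

\p \label{par:dilation}The \emph{minimal isometric dilation} of a
representation $\rho$ on $H$ is a representation $\nu$ on a space
$K\supseteq H$ with the following properties. With
$V(\theta):=\nu(T_{\theta})$, the operator $\widetilde{V}$ is an isometry;
$K\ominus H$ is invariant under $\nu$; the compression of $\nu$ to $H$ is
$\rho$; and $\nu(\TE)H$ spans a dense subspace of $K$. It exists and is unique
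up to unitary equivalence \cite[Theorem 3.3]{MS98}. It will be used only in
proving those assertions that mention it.

\section{Superharmonic Operators and Intertwiners}\label{sec:super}

From now on, $\rho=T\times\sigma$ is an arbitrary representation of $\TE$ on a
Hilbert space $H$.

\begin{definition}
A positive operator $Q\in\sigma(M)'$ is \emph{pure superharmonic} for
$\Phi_{\rho}$ if $\Phi_{\rho}(Q)\le Q$ and $\Phi_{\rho}^{n}(Q)\to0$ strongly.
\end{definition}

The first lemma and its proof go back to Douglas \cite[Theorem 5]{D}. See
Popescu \cite{P} for $E=\mathbb{C}^{d}$ and \cite[Theorem 4.6]{MS} for general
$E$.

\begin{lemma}\label{lem:factor}
The pure superharmonic operators for $\Phi_{\rho}$ are the operators $CC^{*}$
with $C\in\cI(\lambda,\rho)$.
\end{lemma}

\begin{proof}
If $C\in\cI(\lambda,\rho)$, then $CC^{*}\in\sigma(M)'$, and
$\Phi_{\rho}^{n}(CC^{*})=C\Phi_{\lambda}^{n}(I)C^{*}$ decreases to $0$ by
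\eqref{eq:transfer} and (a).

Conversely, let $Q$ be pure superharmonic. Put
$\Delta:=(Q-\Phi_{\rho}(Q))^{1/2}$ and take $v$ as in (c). For $h\in H$,
equation \eqref{eq:powers} gives
\[
\sum_{n\ge0}\|(I_{E^{\otimes n}}\otimes v\Delta)\widetilde{T}_{n}^{*}h\|^{2}
=\sum_{n\ge0}\langle(\Phi_{\rho}^{n}(Q)-\Phi_{\rho}^{n+1}(Q))h,h\rangle
=\langle Qh,h\rangle .
\]
So $C^{*}h:=\bigoplus_{n}(I_{E^{\otimes n}}\otimes v\Delta)
\widetilde{T}_{n}^{*}h$ defines a bounded operator $C:F\to H$ with $CC^{*}=Q$.
On elementary tensors,
\[
C(\theta_{1}\otimes\cdots\otimes\theta_{n}\otimes k)
=T(\theta_{1})\cdots T(\theta_{n})\Delta v^{*}k .
\]
Hence $C\lambda(a)=\rho(a)C$ when $a=T_{\theta}$ or
$a\in\varphi_{\infty}(M)$, and so for all $a\in\TE$.
\end{proof}

The second lemma is the Riesz decomposition of potential theory (see
\cite[Remark 4.5]{MS} and \cite[Theorem 3.3]{GK}), written out for the
projection onto an invariant subspace.

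\begin{lemma}\label{lem:riesz}
Let $P$ be the projection onto a closed subspace $G$ that is invariant under
$\rho$. Then
\[
P=A+DD^{*},
\]
where $A\in\sigma(M)'$, $0\le A\le P$, $\Phi_{\rho}(A)=A$, and $D$ is a
contraction in $\cI(\lambda,\rho)$.
\end{lemma}

\begin{proof}
Since $G$ is invariant, $P\in\sigma(M)'$, and
$\Phi_{\rho}(P)=\widetilde{T}(I_{E}\otimes P)\widetilde{T}^{*}$ is a positive
contraction with range in $G$. Thus $\Phi_{\rho}(P)\le P$, and
$\Phi_{\rho}^{n}(P)$ decreases to an operator $A\ge0$. As $\Phi_{\rho}$ is
normal, $\Phi_{\rho}(A)=A$. Hence
$\Phi_{\rho}^{n}(P-A)=\Phi_{\rho}^{n}(P)-A$ decreases to $0$, and Lemma
\ref{lem:factor} applies to the positive contraction $P-A$.
\end{proof}

\section{Absolute Continuity and the Extension Theorem}\label{sec:ac}

\begin{definition}
A vector $x\in H$ is \emph{absolutely continuous} if
$\langle\rho(\cdot)x,x\rangle$ is normal. The set of these vectors is
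$\Vac(\rho)$, and $\rho$ is \emph{absolutely continuous} if $\Vac(\rho)=H$.
\end{definition}

By (b), this agrees with \cite[Definition 3.1]{MS}. The following proposition
is the heart of the proof.

\begin{proposition}\label{prop:lift}
Let $x_{1},\dots,x_{n}\in H$ be such that all the functionals
$\langle\rho(\cdot)x_{i},x_{j}\rangle$ are normal, and let $\varepsilon>0$.
Then there are a contraction $C\in\cI(\lambda,\rho)$ and vectors
$\zeta_{1},\dots,\zeta_{n}\in F$ such that
\[
C\zeta_{j}=x_{j}\quad\text{and}\quad\|\zeta_{j}\|\le\|x_{j}\|+\varepsilon,
\qquad j=1,\dots,n.
\]
\end{proposition}

\begin{proof}
There are vectors $\xi_{i},\eta_{j}\in F$ with $\|\xi_{i}\|\le\varepsilon$ and
\begin{equation}\label{eq:coeff}
\langle\rho(a)x_{i},x_{j}\rangle=\langle\lambda(a)\xi_{i},\eta_{j}\rangle,
\qquad a\in\TE,\quad1\le i,j\le n.
\end{equation}
To find them, split $\lambda$ into $n^{2}$ orthogonal copies of itself, and
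use (b) to represent the $(i,j)$ functional by vectors $\xi_{ij},\eta_{ij}$ in
the $(i,j)$ copy. Then take $\xi_{i}=t\sum_{j}\xi_{ij}$ and
$\eta_{j}=t^{-1}\sum_{i}\eta_{ij}$, with $t>0$ small.

Let $\tau:=\rho\oplus\lambda$, and let $P$ be the projection onto the closed
$\tau$-invariant subspace of $H\oplus F$ generated by the vectors
$g_{i}:=x_{i}\oplus\xi_{i}$. Write $P=A+DD^{*}$ by applying Lemma
\ref{lem:riesz} to $\tau$. Equation \eqref{eq:coeff} says that $P$ annihilates
each $x_{j}\oplus(-\eta_{j})$. Since $0\le A\le P$, so does $A$. Also,
\[
0\le A=\Phi_{\tau}^{k}(A)\le\Phi_{\tau}^{k}(I)
=\Phi_{\rho}^{k}(I)\oplus\Phi_{\lambda}^{k}(I)
\]
for every $k$, so $A$ annihilates $0\oplus F$, by (a). Therefore $A$
annihilates
\[
g_{j}=\bigl(x_{j}\oplus(-\eta_{j})\bigr)+\bigl(0\oplus(\xi_{j}+\eta_{j})\bigr),
\]
and $g_{j}=Pg_{j}=DD^{*}g_{j}$. Take $\zeta_{j}:=D^{*}g_{j}$ and $C:=P_{H}D$,
where $P_{H}\in\cI(\tau,\rho)$ is the projection of $H\oplus F$ onto $H$. Then
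$C\zeta_{j}=x_{j}$ and $\|\zeta_{j}\|\le\|g_{j}\|\le\|x_{j}\|+\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:subspace}
The set $\Vac(\rho)$ is a closed invariant subspace for $\rho$, and
\begin{align*}
\Vac(\rho)&=\bigcup\{\Ran(C)\mid C\in\cI(\lambda,\rho)\}\\
&=\clspan\{\Ran(Q)\mid Q\text{ is pure superharmonic for }\Phi_{\rho}\}.
\end{align*}
The restriction of $\rho$ to $\Vac(\rho)$ extends to an ultra-weakly
continuous, completely contractive representation $\Theta$ of $\HE$, given by
\begin{equation}\label{eq:Theta}
\Theta(a)C\zeta=C\lambda(a)\zeta,\qquad
a\in\HE,\quad C\in\cI(\lambda,\rho),\quad\zeta\in F.
\end{equation}
\end{theorem}

\begin{proof}
Let $\cV$ be the linear space of all $x\in H$ such that
$\langle\rho(\cdot)x,y\rangle$ is normal for every $y\in H$, and let $f_{x,y}$
be the ultra-weakly continuous extension of this functional to $\HE$. By
uniqueness, $f_{x,y}$ is linear in $x$. If $x=C\zeta$ with
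$C\in\cI(\lambda,\rho)$, then $x\in\cV$ and
\begin{equation}\label{eq:f}
f_{x,y}(a)=\langle C\lambda(a)\zeta,y\rangle,\qquad a\in\HE .
\end{equation}
Together with the case $n=1$ of Proposition \ref{prop:lift}, this gives
\[
\Vac(\rho)\subseteq\bigcup\{\Ran(C)\mid C\in\cI(\lambda,\rho)\}
\subseteq\cV\subseteq\Vac(\rho),
\]
so the three sets coincide.

By \eqref{eq:f}, the vector $C\lambda(a)\zeta$ depends only on $a$ and
$x=C\zeta$, and it is linear in each. Thus \eqref{eq:Theta} defines linear
maps $\Theta(a):\cV\to\cV$ with $\langle\Theta(a)x,y\rangle=f_{x,y}(a)$. It is
immediate from \eqref{eq:Theta} that $\Theta$ is multiplicative and that
$\Theta(a)=\rho(a)|\cV$ for $a\in\TE$.

Let $[a_{ij}]\in M_{n}(\HE)$ have norm at most $1$, and let
$x_{1},\dots,x_{n}\in\cV$. With $C$ and $\zeta_{j}$ as in Proposition
\ref{prop:lift},
\[
\sum_{i}\Bigl\|\sum_{j}\Theta(a_{ij})x_{j}\Bigr\|^{2}
=\sum_{i}\Bigl\|C\sum_{j}\lambda(a_{ij})\zeta_{j}\Bigr\|^{2}
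\le\sum_{j}\|\zeta_{j}\|^{2}
\le\sum_{j}(\|x_{j}\|+\varepsilon)^{2}.
\]
Letting $\varepsilon\to0$, we see that $\Theta$ is completely contractive.

In particular, $f_{x,y}$ has norm at most $\|x\|\,\|y\|$ on $\HE$. So if
$x_{k}\in\cV$ and $x_{k}\to x$, the functionals $f_{x_{k},y}$ converge in
norm, and their limit is an ultra-weakly continuous extension of
$\langle\rho(\cdot)x,y\rangle$. Hence $\cV$ is closed. Similarly, an
ultra-weakly continuous functional on $B(\cV)$ has the form
$X\mapsto\sum_{k}\langle Xx_{k},y_{k}\rangle$ with
$\sum_{k}\|x_{k}\|\,\|y_{k}\|<\infty$, and its composition with $\Theta$ is
the norm-convergent sum $\sum_{k}f_{x_{k},y_{k}}$. Hence $\Theta$ is
ultra-weakly continuous.

Finally, $\Ran(CC^{*})$ is dense in $\Ran(C)$. By Lemma \ref{lem:factor}, the
ranges of the pure superharmonic operators therefore have the same closed span
as the ranges of the intertwiners, and that span is $\cV$.
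\end{proof}

The remaining assertions of \cite[Theorem 4.7]{MS} concern the dilation.

\begin{corollary}\label{cor:dilation}
Let $\nu$ be the minimal isometric dilation of $\rho$, acting on $K$, and let
$P_{H}$ be the projection of $K$ onto $H$. Then
$K\ominus H\subseteq\Vac(\nu)$, and
\[
\Vac(\rho)=H\cap\Vac(\nu)=P_{H}\Vac(\nu).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:riesz} to $\nu$ and $K\ominus H$, obtaining
$I-P_{H}=A+DD^{*}$. Since $A=\widetilde{V}(I_{E}\otimes A)\widetilde{V}^{*}$
and $\widetilde{V}$ is an isometry,
$A\widetilde{V}=\widetilde{V}(I_{E}\otimes A)$. Thus $A$ commutes with each
$V(\theta)$, as well as with $\nu(\varphi_{\infty}(M))$. Its kernel is
therefore an invariant subspace for $\nu$. The kernel contains $H$, so $A=0$
by minimality. Consequently
$K\ominus H\subseteq\Ran(D)\subseteq\Vac(\nu)$. As $\Vac(\nu)$ is a linear
space containing $K\ominus H$, we have $P_{H}\Vac(\nu)=H\cap\Vac(\nu)$. This
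is $\Vac(\rho)$, because
$\langle\nu(\cdot)x,x\rangle=\langle\rho(\cdot)x,x\rangle$ for $x\in H$.
\end{proof}

We can now deduce the extension theorem, \cite[Theorem 4.11]{MS}.

\begin{theorem}[Muhly--Solel]\label{thm:main}
Let $\rho=T\times\sigma$ be a completely contractive representation of $\TE$
on $H$, with $\sigma$ normal, and let $\nu$ be its minimal isometric dilation.
The following are equivalent.
\begin{enumerate}
\item[(1)] $\rho$ is the restriction of an ultra-weakly continuous, completely
contractive representation of $\HE$.
\item[(2)] $\rho$ is absolutely continuous.
\item[(3)] The ranges of the pure superharmonic operators for $\Phi_{\rho}$
span a dense subspace of $H$.
\item[(4)] $\nu$ is the restriction of an ultra-weakly continuous, completely
contractive representation of $\HE$.
\item[(5)] $\nu$ is absolutely continuous.
\item[(6)] $H\subseteq\Vac(\nu)$.
\end{enumerate}
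\end{theorem}

\begin{proof}
Condition (1) implies (2) by definition. Theorem \ref{thm:subspace} shows that
(2) implies (1) and that (2) is equivalent to (3). The equivalence of (1) and
(2), applied to $\nu$, is that of (4) and (5). By Corollary
\ref{cor:dilation}, $\Vac(\nu)=\Vac(\rho)\oplus(K\ominus H)$, so (2), (5) and
(6) are equivalent.
\end{proof}

\begin{remark}
The scalar case shows what Proposition \ref{prop:lift} accomplishes. Let
$M=E=\mathbb{C}$, so that $F$ is the $K_{0}$-valued Hardy space, and let $m$
be normalized Lebesgue measure on $\mathbb{T}$. Suppose that a finite positive
measure $\mu$ agrees on the disc algebra with $w\,dm$ for some $w\in L^{1}(m)$.
Then the constant function $1$ is absolutely continuous for the multiplication
representation on $L^{2}(\mu)$, so $1=C\zeta$ with $C$ a contractive
intertwiner. Hence
\[
\int|q|^{2}\,d\mu\le\int|q(z)|^{2}\,\|\zeta(z)\|^{2}\,dm(z)
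\]
for every analytic polynomial $q$. The functions $|q|^{2}$ are uniformly dense
in the nonnegative continuous functions, so $\mu\ll m$. Thus the proposition
contains a form of the F. and M. Riesz theorem, although no function theory
entered its proof.
\end{remark}

\end{document}
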